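\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Phase boundaries with memory]{The sharp interface limit of Allen-Cahn type equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, as the width of the transition layer tends to zero, solutions of the time-fractional Allen-Cahn equation of order $\alpha\in(0,1)$ converge to an interface whose normal velocity is proportional to the power $1/\alpha$ of its mean curvature. This law had been predicted by formal asymptotics. The convergence holds in every dimension $N\geq2$, for unprepared initial data, and for all times in the level set sense. We also treat a large class of monotone memory kernels and compute the interface law produced by each of them. The proof rests on a past history formulation, which allows us to restart the equation at any time.
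\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Phase-field models whose time derivative carries a memory have attracted much attention over the last decade, and a good deal is known about them when the width of the transition layer is fixed. Solvability, maximum principles and numerical schemes are treated in \cite{AN, DYZ}, and energy laws in \cite{FKW, TYZ} (cf. also \cite{Fr}). The slow motion of thin layers was studied recently in \cite{CFL}. The prototype of these models is the time-fractional Allen-Cahn equation
\begin{equation}
\ep^{\alpha}\partial_t^{\alpha}u-\ep\Delta u+\ep^{-1}f(u)=0\quad\text{in }\R^N\times(0,\infty).  \label{tfac}
\end{equation}
Here $N\geq2$, $\ep>0$ is the width of the layer, $f$ is the derivative of a potential with two wells of equal depth at $\pm1$ (for instance $f(u)=u^3-u$), and
\[
\partial_t^{\alpha}u(t)=\frac{1}{\Gamma(1-\alpha)}\frac{d}{dt}\int_0^t\frac{u(r)-u(0)}{(t-r)^{\alpha}}\,dr
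\]
is the Caputo derivative of order $\alpha\in(0,1)$. Since this operator is homogeneous, the factor $\ep^\alpha$ only fixes the unit of time.

For $\alpha=1$, the boundary between the two phases moves by mean curvature in the limit $\ep\to0$. This was proved for smooth flows in \cite{Ch, dMS}, and past singularities by Evans, Soner and Souganidis \cite{ESS} (cf. also \cite{BSS, BS, Il}). For $\alpha<1$, Dipierro, Novaga and Valdinoci \cite{DNV} found by a formal expansion that the velocity should be a \emph{power} of the mean curvature. In our notation the law reads
\begin{equation}
\kappa_\alpha|V|^{\alpha-1}V=-H,  \label{power}
\end{equation}
where $V$ is the normal velocity, $H$ is the sum of the principal curvatures and $\kappa_\alpha>0$. Thus the memory should change the law of motion, and yet be absent from it. Flows of type (\ref{power}) are well known in geometry \cite{Sc}, and a formal analysis of the time-fractional Cahn-Hilliard equation is given in \cite{TWY}. We are not aware of any proof that (\ref{tfac}) converges to (\ref{power}), even for spheres or for short times.

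There are three obstacles. First, the comparison proofs for $\alpha=1$ restart the equation at positive times, whereas (\ref{tfac}) has no semigroup property (see \cite[Section 2]{AN}). Second, solutions approach the wells only at an algebraic rate, and a moving layer leaves an algebraic wake, so the usual barriers are not available. Third, the left-hand side of (\ref{power}) is not differentiable at $V=0$. The terms of the formal expansion are therefore singular wherever the interface turns back.

Our formulation parallels the way in which Gal and Shomberg \cite{GS}, following Dafermos \cite{Da}, handle Coleman-Gurtin equations. They integrate by parts so that a nonnegative kernel acts on an integrated past history, and they regard the initial history as a datum independent of the present state. We treat $\partial_tu$ in the same way, and use the sign of the kernel pointwise instead of in an energy estimate, as is done for Caputo equations in \cite{ACV, TY}. The equation can then be restarted at any time from a short piece of its history, and the remaining history costs an error that vanishes with $\ep$. This makes it possible to follow the geometric strategy of Barles and Souganidis \cite{BS}. The other two obstacles are removed by a barrier of Fife-McLeod type \cite{FM} with an unbounded, logarithmic shift, and by approximate correctors in the spirit of \cite{Ev}.

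We obtain the following results.

\begin{itemize}
\item Solutions of (\ref{tfac}) converge to the level set flow of (\ref{power}), for every $\alpha\in(0,1)$ and $N\geq2$, and for all times. No symmetry, convexity or smoothness of the interface is assumed (Corollary \ref{c:caputo}).

\item The initial datum need not contain a layer. Any uniformly continuous function with values in $[-1,1]$ is allowed.

\item For general monotone kernels the limit is $\gamma(V)=-H$, where $\gamma$ is given explicitly by the kernel and the layer profile. The remote history has no influence on the limit (Theorem \ref{t:main}).

\item For a fixed kernel, the motion at large scales depends only on its tail (Corollary \ref{c:universal}).
\end{itemize}

Section \ref{s:law} introduces the general model and identifies $\gamma$. Section \ref{s:history} contains the past history formulation and the auxiliary lemmas. The convergence theorem and its consequences are proved in Section \ref{s:limit}.

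\section{Derivation of the interface law}
\label{s:law}

Throughout, $f\in C^1(\R)$ and $\theta\in(-1,1)$ satisfy
\begin{equation}
f(\pm1)=0,\quad f'(\pm1)>0,\quad f>0\text{ on }(-1,\theta),\quad f<0\text{ on }(\theta,1),\quad\int_{-1}^1f=0.  \label{f}
\end{equation}
Let $q\in C^3(\R)$ be the standing wave, that is,
\[
q''=f(q),\qquad q'>0,\qquad q(0)=\theta,\qquad q(\pm\infty)=\pm1 .
\]
Since $(q')^2=2\int_{-1}^qf$, the functions $1-|q|$, $q'$ and $q''$ decay exponentially, and $|q''|\leq Cq'$. The last inequality gives a constant $c_*\in(0,1]$ such that
\begin{equation}
q(z+y)-q(z)\geq c_*q'(z)\min\{y,1\}\quad\text{for all }z\in\R,\ y\geq0.  \label{qgap}
\end{equation}

By a \emph{memory law} we mean a pair $(b,k)$, where $b\geq0$ and $k:(0,\infty)\to[0,\infty)$ is nonincreasing, right-continuous, integrable on $(0,1)$ and tends to zero at infinity. Given memory laws $(b_\ep,k_\ep)$, we consider
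\begin{equation}
\D_\ep u-\ep\Delta u+\ep^{-1}f(u)=0,\qquad
\D_\ep u(t):=\ep b_\ep\partial_tu(t)+\ep\int_0^\infty k_\ep(s)\,\partial_tu(t-\ep s)\,ds.  \label{model}
\end{equation}
Equation (\ref{tfac}) is the case in which $b_\ep=0$, $k_\ep(s)=s^{-\alpha}/\Gamma(1-\alpha)$, and $u$ is constant in time for $t\leq0$. The classical equation is the case $(b_\ep,k_\ep)=(1,0)$.

The following computation is formal, and serves only to motivate the definitions (\ref{hV}) and (\ref{gamma}). Suppose that $(b_\ep,k_\ep)=(b,k)$. Let $d(x,t)$ be the signed distance to a smooth interface, positive in the phase $+1$, so that $V=\partial_td$ and $H=-\Delta d$ on the interface. Insert $u=q(z)+\ep\psi(z)$, with $z=d/\ep$, into (\ref{model}). To leading order the memory term equals
\begin{equation}
h_V(z):=bVq'(z)+V\int_0^\infty k(s)\,q'(z-Vs)\,ds,  \label{hV}
\end{equation}
and the terms of order one give $-\psi''+f'(q)\psi=-Hq'-h_V$. The operator on the left annihilates $q'$. Solvability thus requires
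\begin{equation}
\gamma(V)=-H,\qquad\text{where}\quad\gamma(V):=\frac{1}{\|q'\|_{L^2}^2}\int_\R h_V(z)\,q'(z)\,dz.  \label{gamma}
\end{equation}
For the Caputo kernel, the substitution $y=|V|s$ gives $\gamma(V)=\kappa_\alpha|V|^{\alpha-1}V$ with
\begin{equation}
\kappa_\alpha=\frac{1}{2\Gamma(1-\alpha)\|q'\|_{L^2}^2}\int_\R\int_\R\frac{q'(y)q'(z)}{|y-z|^{\alpha}}\,dy\,dz.  \label{kappa}
\end{equation}
For $(b,k)=(1,0)$ we have $\gamma(V)=V$, and accordingly we put $\kappa_1=1$.

\section{Past history formulation and functional setup}
\label{s:history}

To a memory law $(b,k)$ we associate the nonnegative measure $\mu=-dk$ on $(0,\infty)$, so that $k(s)=\mu((s,\infty))$, and the symbol
\[
\phi(\lambda):=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,d\mu(s),\qquad\lambda\geq0.
\]
The symbol is nondecreasing and concave. For $\lambda,s>0$ and $\rho\geq1$,
\begin{equation}
\begin{gathered}
\phi(\lambda)\leq b\lambda+\int_0^\infty\min\{\lambda s,1\}\,d\mu(s)\leq2\phi(\lambda),\\
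\phi(\rho\lambda)\leq\rho\,\phi(\lambda),\qquad k(s)\leq2\phi(1/s).
\end{gathered}  \label{phi}
\end{equation}
The objects attached to $(b_\ep,k_\ep)$ are denoted by $\mu_\ep$ and $\phi_\ep$. The integrated past history of $\ep\partial_tu$ is
\[
\eta^t(x,s):=\int_0^s\ep\,\partial_tu(x,t-\ep y)\,dy=u(x,t)-u(x,t-\ep s).
\]
Integrating by parts in (\ref{model}), we arrive at the following problem, in which the values of $u$ for $t\leq0$ are free data.

\medskip
\noindent\textbf{Problem P}$_\ep$. Given $u$ on $\R^N\times(-\infty,0]$, find $u$ such that
\begin{equation}
\ep b_\ep\partial_tu+\int_0^\infty\eta^t(s)\,d\mu_\ep(s)-\ep\Delta u+\ep^{-1}f(u)=0\quad\text{in }\R^N\times(0,\infty).  \label{P}
\end{equation}

From now on, $\D_\ep u$ stands for the sum of the first two terms in (\ref{P}). This operator is the convolution with the sum of a compactly supported distribution and a finite measure. Hence it acts on bounded functions and commutes with mollification.

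\begin{definition}
\label{d:sol}
A solution of \textbf{P}$_\ep$ is a continuous function $u:\R^N\times\R\to[-1,1]$ that satisfies (\ref{P}) in the sense of distributions.
\end{definition}

We write $BUC$ for bounded uniformly continuous functions, and $C_0(\R)$ for continuous functions vanishing at infinity, with the supremum norm. Open balls are denoted by $B_r(x)$, and $B_r=B_r(0)$. For $r>0$ we fix $\ell_r\in C^\infty(\R^N)$ with $\ell_r(x)=|x|$ for $|x|\geq r$ and $0\leq\ell_r\leq r$ on $B_r$. The positive constants $c$, $C$ never depend on $\ep$.

The convergence theorem applies to any solutions. For completeness, we first show that solutions exist.

\begin{proposition}
\label{p:exist}
Assume that $\phi_\ep(\infty)=\infty$, and let $u_0\in BUC(\R^N)$ with $|u_0|\leq1$. Then \textbf{P}$_\ep$ has a solution such that $u(\cdot,t)=u_0$ for $t\leq0$.
\end{proposition}

\begin{proof}
After rescaling we may take $\ep=1$, and we drop the index. Let $L=\max_{[-1,1]}|f'|$, let $p_\sigma$ be the heat kernel, and let $\pi_\sigma$ be the probability measure on $[0,\infty)$ with Laplace transform $e^{-\sigma\phi}$. The finite positive measure $R=\int_0^\infty e^{-L\sigma}p_\sigma\otimes\pi_\sigma\,d\sigma$ is a fundamental solution of $\D-\Delta+L$. Since $\phi$ is unbounded, the time marginal of $R$ has no atoms (see \cite[Chapters I and III]{Be}). For $u_0\in C_b^2(\R^N)$, set
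\[
\mathcal{T}(u_0,u):=R*\big[\mathbf{1}_{\{t\leq0\}}(L-\Delta)u_0\big]+R*\big[\mathbf{1}_{\{t>0\}}(Lu-f(u))\big].
\]
If $u$ is continuous with values in $[-1,1]$, this function is continuous and equals $u_0$ for $t\leq0$. An integration by parts shows that for $t>0$ the first term is $\int_0^\infty e^{-L\sigma}\,p_\sigma*u_0\;dP_t(\sigma)$, where $P_t(\sigma)=\pi_\sigma([t,\infty))$ is nondecreasing in $\sigma$. Thus $\mathcal{T}$ is order preserving in both arguments. It fixes the constants $\pm1$, and therefore $|\mathcal{T}(u_0,u)|\leq1$.

In the norm $\sup_{x,\,t\geq0}e^{-\lambda t}|u|$, the map $\mathcal{T}$ has Lipschitz constant at most $2L/(L+\phi(\lambda))$ in $u$. For large $\lambda$ it is a contraction, and its fixed point is a solution. The fixed point depends Lipschitz continuously on $u_0$ in the supremum norm, so the general case follows by mollifying $u_0$.
\end{proof}

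The next lemma restarts the equation at a time $t_1$ from a piece of history of length $\delta>0$. Set
\begin{align*}
\D_\ep^\delta w(t)&:=\ep b_\ep\partial_tw(t)+\int_{(0,\delta/\ep]}\big(w(t)-w(t-\ep s)\big)\,d\mu_\ep(s),\\
\mathcal{L}_\ep^\delta w&:=\D_\ep^\delta w+2k_\ep(\delta/\ep)-\ep\Delta w+\ep^{-1}f(w).
\end{align*}

\begin{lemma}
\label{l:restart}
Let $u$ be a solution of \textbf{P}$_\ep$, let $U\subset\R^N$ be bounded and open, and let $0\leq t_1<t_2$. Let $w$ be Lipschitz on $\overline U\times[t_1-\delta,t_2]$ and of class $C^2$ on $\overline U\times[t_1,t_2]$. Assume that

(i) $w<u$ on $\overline U\times[t_1-\delta,t_1]$ and on $\partial U\times[t_1,t_2]$;

(ii) for some $m>0$, one has $\mathcal{L}_\ep^\delta w\leq-m$ at every point of $U\times(t_1,t_2]$ where $w\geq-1$.

\noindent Then $w\leq u$ on $\overline U\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
Suppose that $w>u$ somewhere. By continuity, $w<u$ on $\overline U\times[t_1-\delta,t_1']$ for some $t_1'>t_1$. Let $u_n=u*\varrho_n$ be standard mollifications in $(x,t)$. For large $n$, these two inequalities and (i) hold for $u_n$ as well. Moreover, since $t_1'>0$,
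\begin{equation}
\D_\ep u_n-\ep\Delta u_n+\ep^{-1}f(u_n)=\ep^{-1}\big(f(u_n)-f(u)*\varrho_n\big)\to0  \label{moll}
\end{equation}
uniformly on $\overline U\times[t_1',t_2]$. Let $t\in(t_1',t_2]$ be the first time at which $u_n(x,t)=w(x,t)$ for some $x$. Then $x\in U$, and at $(x,t)$ we have $w\geq-1$, $\Delta u_n\geq\Delta w$ and $\partial_tu_n\leq\partial_tw$. The histories are ordered:
\[
u_n(x,t)-u_n(x,t-\ep s)\leq w(x,t)-w(x,t-\ep s)\quad\text{for }0<s\leq\delta/\ep .
\]
For larger $s$ the left-hand side is at most $2$. Since $\mu_\ep\geq0$, the left-hand side of (\ref{moll}) at $(x,t)$ is at most $\mathcal{L}_\ep^\delta w(x,t)\leq-m$. This is impossible for large $n$.
\end{proof}

Finally, we collect what is needed about the cell problem. Let
\[
X:=\Big\{g\in C_0(\R):\int_\R gq'\,dz=0\Big\}.
\]

\begin{lemma}
\label{l:cell}
Let $(b,k)$ be a memory law with $\phi(\infty)=\infty$.

(i) The function $\gamma$ is an odd increasing homeomorphism of $\R$. It is unchanged if $q(z)$ is replaced by $-q(-z)$.

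(ii) The map $V\mapsto\gamma(V)q'-h_V$ is continuous from $\R$ into $X$.

(iii) The functions $-\psi''+f'(q)\psi$, $\psi\in C_c^\infty(\R)$, form a dense subspace of $X$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{equation}
h_V(z)=bVq'(z)+\int_0^\infty\big(q(z)-q(z-Vs)\big)\,d\mu(s).  \label{hV2}
\end{equation}
Hence $\gamma(V)=bV+\int_0^\infty\Lambda(Vs)\,d\mu(s)$, where
\[
\Lambda(0)=0,\qquad\Lambda'(y)=\|q'\|_{L^2}^{-2}\int_\R q'(z)q'(z-y)\,dz .
\]
The function $\Lambda'$ is continuous, positive, even and integrable, and it is unchanged by the reflection of $q$. So $\Lambda$ is odd, strictly increasing, and comparable to $\min\{y,1\}$ for $y\geq0$. It follows that $\gamma$ is continuous, odd and strictly increasing. By (\ref{phi}), it is comparable to $\phi$ on $(0,\infty)$. This proves (i).

Dominated convergence in (\ref{hV2}) gives $h_V\in C_0(\R)$. By (\ref{phi}) we have $\|h_V-h_{V'}\|_\infty\leq C\phi(|V-V'|)$. Together with (\ref{gamma}), this proves (ii).

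The functions in (iii) belong to $X$ because $q'''=f'(q)q'$. Let $\zeta$ be a finite signed measure that annihilates all of them. Then $\zeta''=f'(q)\zeta$ in the sense of distributions, so $\zeta$ is a $C^2$ function with $\zeta,\zeta''\in L^1(\R)$. In particular $\zeta$ and $\zeta'$ are bounded. The Wronskian $\zeta'q'-\zeta q''$ is constant and tends to zero at infinity. Thus $\zeta$ is a multiple of $q'$ and annihilates $X$. The Hahn-Banach theorem gives (iii).
\end{proof}

\section{Level set formulation and convergence}
\label{s:limit}

Our hypotheses on the kernels are as follows. There are a memory law $(b,k)\neq(0,0)$ with symbol $\phi$, and constants $a,c_0>0$, such that
\begin{align}
&\phi_\ep(\lambda)\to\phi(\lambda)\quad\text{as }\ep\to0,\text{ for every }\lambda>0,  \label{M1}\\
&\phi_\ep(\rho\lambda)\geq c_0\rho^a\phi_\ep(\lambda)\quad\text{for all }\rho\geq1,\ \lambda>0,\ \ep>0.  \label{M2}
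\end{align}
The functions $h_V$ and $\gamma$ will refer to the limit law $(b,k)$. By (\ref{M2}), $\phi$ is unbounded, so Lemma \ref{l:cell} applies and we may set $G:=\gamma^{-1}$. Also, for small $\ep$ the function $\phi_\ep$ is a homeomorphism of $(0,\infty)$, and $c\leq\phi_\ep(1)\leq C$.

As for the data, we assume that there is $v_0\in BUC(\R^N)$ with the following property. For every $\delta_0>0$ there is $\delta>0$ such that, for both choices of sign,
\begin{equation}
\pm\big(u_\ep(x,t)-\theta\big)\geq\delta\quad\text{whenever }\pm v_0(x)\geq\delta_0,\ -\delta\leq t\leq0,\ \ep\leq\delta.  \label{data}
\end{equation}

Let us comment on these assumptions. The Caputo kernel has $\phi_\ep(\lambda)=\lambda^\alpha$, so (\ref{M1}) and (\ref{M2}) hold. They also hold for any finite positive combination of such powers with $\alpha\in(0,1]$. Condition (\ref{data}) holds with $v_0=u_0-\theta$ if $u_\ep(\cdot,t)=u_0\in BUC(\R^N)$ for $t\leq0$. It holds as well for the prepared data $q(d_0/\ep)$, where $d_0$ is a signed distance function and $v_0$ is a truncation of $d_0$.

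The level set equation for the law $\gamma(V)=-H$ is
\begin{equation}
\partial_tv=|\nabla v|\,G\Big(\operatorname{div}\frac{\nabla v}{|\nabla v|}\Big)\quad\text{in }\R^N\times(0,\infty),\qquad v(\cdot,0)=v_0.  \label{level}
\end{equation}
Since $G$ may be superlinear, we use the viscosity solutions of Ishii and Souganidis \cite{IS}. Let $\mathcal{F}$ be the set of $g\in C^2([0,\infty))$ such that $g(0)=g'(0)=g''(0)=0$, $g''>0$ on $(0,\infty)$, and
\begin{equation}
g'(r)\,G\big((N-1)/r\big)\to0\quad\text{as }r\to0^+.  \label{adm1}
\end{equation}
A $C^2$ function $\varphi$ is \emph{admissible} if, for each point $P_0=(x_0,t_0)$ with $\nabla\varphi(P_0)=0$, there is $g\in\mathcal{F}$ such that near $P_0$
\begin{equation}
|\varphi(x,t)-\varphi(P_0)-\partial_t\varphi(P_0)(t-t_0)|\leq g(|x-x_0|)+o(|t-t_0|).  \label{adm2}
\end{equation}

\begin{definition}
\label{d:visc}
A bounded lower semicontinuous function $v$ is a supersolution of the equation in (\ref{level}) if the following holds whenever $\varphi$ is admissible and $v-\varphi$ has a local minimum at a point $P_0$ with $t_0>0$. If $\nabla\varphi(P_0)\neq0$, then $\partial_t\varphi\geq|\nabla\varphi|\,G(\operatorname{div}(\nabla\varphi/|\nabla\varphi|))$ at $P_0$. If $\nabla\varphi(P_0)=0$, then $\partial_t\varphi(P_0)\geq0$. Subsolutions are defined symmetrically, and a solution is both.
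\end{definition}

The operator in (\ref{level}) is geometric, degenerate elliptic, and continuous for $\nabla v\neq0$. We may therefore quote the following result from \cite[Section 1]{IS} (cf. also \cite[Chapters 3 and 4]{Gi}).

\begin{proposition}
\label{p:IS}
For $v_0\in BUC(\R^N)$, problem (\ref{level}) has a unique solution that belongs to $BUC(\R^N\times[0,T])$ for every $T>0$. Moreover, let $v_1$ be a bounded upper semicontinuous subsolution and $v_2$ a bounded lower semicontinuous supersolution on $\R^N\times[0,T)$. If
\[
\lim_{r\to0^+}\sup\{v_1(x,t)-v_2(y,s):|x-y|\leq r,\ 0\leq t,s\leq r\}\leq0,
\]
then $v_1\leq v_2$.
\end{proposition}

We can now state the main result.

\begin{theorem}
\label{t:main}
Assume (\ref{f}), (\ref{M1}) and (\ref{M2}). Let $u_\ep$ be solutions of \textbf{P}$_\ep$ satisfying (\ref{data}), and let $v$ be the solution of (\ref{level}). Then, as $\ep\to0$,
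\begin{align*}
u_\ep&=1+o(\ep)&&\text{locally uniformly in }\{v>0\}\cap\{t>0\},\\
u_\ep&=-1+o(\ep)&&\text{locally uniformly in }\{v<0\}\cap\{t>0\}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\cO$ be the set of points of $\R^N\times(0,\infty)$ that have a neighborhood on which $(1-u_\ep)/\ep\to0$ uniformly. This set is open, and the convergence is uniform on its compact subsets. We shall show that $\cO$ contains the right points for small times (Step 1) and that its indicator function is a supersolution (Steps 2 and 3). In the sequel, $\ep$ is always small, and error terms in $\ep$ are uniform in $(x,t)$.

\medskip
\underline{Step 1}. (Formation of the phases) Let $r>0$ and $0<\delta\leq1-\theta$. We claim that there is $t_*>0$, independent of $x_0$, with the following property:
\begin{equation}
\begin{gathered}
\text{if }u_\ep\geq\theta+\delta\text{ on }\overline B_{2r}(x_0)\times[-\delta,0]\text{ for all small }\ep,\\
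\text{then }B_{r/4}(x_0)\times(0,t_*)\subset\cO.
\end{gathered}  \label{claim1}
\end{equation}

Take $x_0=0$ and $\beta_0:=1-\theta-\delta/2$. There are $c_1,C_1>0$ such that
\begin{equation}
\int_0^1f'(q(z)-\sigma\beta)\,d\sigma\geq c_1-C_1q'(z)\quad\text{if }0\leq\beta\leq\beta_0\text{ and }q(z)-\beta\geq-1.  \label{FM}
\end{equation}
Indeed, as $z\to+\infty$ the integral converges, uniformly in $\beta$, to $-f(1-\beta)/\beta$, which extends to a positive continuous function on $[0,\beta_0]$. For $z$ near $-\infty$ the integrand is close to $f'(-1)>0$. For $z$ in a bounded interval it suffices to take $C_1$ large.

Let $A,K\geq1$ be constants to be chosen, and define $\tau_\ep$ by $A\ep\,\phi_\ep(1/\tau_\ep)=1$. By (\ref{M2}), we have $c\,\ep^{1/a}\leq\tau_\ep\leq1$. For $t\in\R$, put
\[
T(t):=\tau_\ep+\frac{\max\{t,0\}}{\ep},\qquad p(t):=\phi_\ep\Big(\frac{1}{T(t)}\Big),\qquad\beta(t):=A\beta_0\,\ep\,p(t).
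\]
Thus $\beta$ is nonincreasing and equals $\beta_0$ for $t\leq0$. For $t\geq0$, put
\[
\xi(t):=K\log\frac{T(t)}{\tau_\ep}+\frac{Kt}{\ep},\qquad\lambda(t):=\ep\,\xi'(t)=\frac{K}{T(t)}+K,
\]
and for $t<0$ let $\xi(t):=\max\{\lambda(0)t/\ep,-1\}$. Our barrier is
\[
w:=q(z)-\beta(t),\qquad z:=\frac{d(x)}{\ep}-\xi(t),\qquad d(x):=r-\ell_{r/4}(x).
\]
We consider it on $\overline B_{2r}\times[-\delta,t_*]$, where $t_*:=\min\{r/(4K),\delta/2\}$.

For $0\leq t\leq t_*$ we have $\ep\xi\leq r/4+O(\ep|\log\ep|)\leq r/2$. Hence
\begin{equation}
z\geq\frac{r}{4\ep}\ \text{ on }\overline B_{r/4},\qquad z\leq-\frac{r}{\ep}\ \text{ on }\partial B_{2r}.  \label{zfar}
\end{equation}
Also $T\leq\delta/\ep$, so that (\ref{phi}) gives
\begin{equation}
p\geq\phi_\ep(\ep/\delta)\geq c\,\ep,\qquad k_\ep(\delta/\ep)\leq2p.  \label{plow}
\end{equation}
We now estimate the terms of $\mathcal{L}_\ep^\delta w$ at a point with $0<t\leq t_*$ and $w\geq-1$.

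The function $\xi$ is the maximum of $-1$ and an increasing concave function, and $\xi(t)\geq0$. Therefore $\xi(t)-\xi(t-\ep s)\geq\min\{\lambda(t)s,1\}$ for all $s>0$. By (\ref{qgap}) and (\ref{phi}),
\begin{equation}
\D_\ep^\delta[q(z)]\leq-c_*q'(z)\big(\phi_\ep(\lambda)-k_\ep(\delta/\ep)\big).  \label{e1}
\end{equation}
Moreover, by (\ref{M2}),
\begin{equation}
\phi_\ep(\lambda)\geq\tfrac12\big(\phi_\ep(K/T)+\phi_\ep(K)\big)\geq\tfrac12c_0K^a\big(p+\phi_\ep(1)\big).  \label{e2}
\end{equation}

Next, if $s\leq T/2$, then $T(t-\ep s)\geq T-s$, and (\ref{phi}) gives $\beta(t-\ep s)\leq\beta(t)\,T/(T-s)$. Since $0<\beta\leq\beta_0$, it follows that
\[
\beta(t-\ep s)-\beta(t)\leq\beta_0\min\{2s/T,1\}\quad\text{for all }s>0.
\]
In particular $-\ep\beta'\leq2\beta_0/T$. Using (\ref{phi}) once more, we get
\begin{equation}
\D_\ep^\delta[-\beta]\leq2\beta_0\,\phi_\ep(2/T)\leq4\beta_0\,p.  \label{e3}
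\end{equation}

Finally, $|\nabla d|=1$ outside $B_{r/4}$. Thus (\ref{FM}) and (\ref{zfar}) give
\begin{align}
-\ep\Delta w+\ep^{-1}f(w)&=\ep^{-1}(1-|\nabla d|^2)q''-q'\Delta d+\ep^{-1}\big(f(q-\beta)-f(q)\big)  \notag\\
&\leq O(e^{-c/\ep})+\|\Delta d\|_\infty q'-A\beta_0\,p\,(c_1-C_1q').  \label{e4}
\end{align}
Combining (\ref{plow})--(\ref{e4}), we find a constant $C_2$, independent of $A$ and $K$, such that
\begin{align*}
\mathcal{L}_\ep^\delta w\leq{}&(C_2-c_1A\beta_0)\,p+O(e^{-c/\ep})\\
&+q'(z)\Big\{\|\Delta d\|_\infty+C_1A\beta_0\,p-\tfrac12c_*c_0K^a\big(p+\phi_\ep(1)\big)\Big\}.
\end{align*}
Choose first $A$ with $c_1A\beta_0\geq C_2+2$. Then choose $K$ so large that the expression in braces is negative for all $p\geq0$ and all small $\ep$. By (\ref{plow}), we obtain $\mathcal{L}_\ep^\delta w\leq-p\leq-c\,\ep$.

For $-\delta\leq t\leq0$ we have $w<1-\beta_0<\theta+\delta\leq u_\ep$. On $\partial B_{2r}\times[0,t_*]$, (\ref{zfar}) and (\ref{plow}) give $w\leq-1+O(e^{-c/\ep})-c\,\ep^2<-1$. Hence $w\leq u_\ep$ by Lemma \ref{l:restart}. For $x\in B_{r/4}$ and $\ep\leq t<t_*$, we conclude with the help of (\ref{M2}) that
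\[
1-u_\ep(x,t)\leq O(e^{-c/\ep})+A\beta_0\,\ep\,\phi_\ep(\ep/t)\leq O(e^{-c/\ep})+C\ep\,(\ep/t)^a .
\]
This proves (\ref{claim1}).

\medskip
\underline{Step 2}. (Comparison with smooth fronts) Let $U$ be bounded and open, let $0<t_1<t_2$, and set
\[
Q:=\overline U\times[t_1,t_2],\qquad\partial_pQ:=(\overline U\times\{t_1\})\cup(\partial U\times[t_1,t_2]).
\]
Let $d$ be of class $C^2$ in a neighborhood of $Q$. Assume that $|\nabla d|=1$ near $Q\cap\{d=0\}$, and that
\begin{equation}
\gamma(\partial_td)<\Delta d\ \text{ on }Q\cap\{d=0\},\qquad\partial_pQ\cap\{d\geq0\}\subset\cO.  \label{front}
\end{equation}
We claim that
\begin{equation}
\big(U\times(t_1,t_2)\big)\cap\{d>0\}\subset\cO.  \label{claim2}
\end{equation}

Since $\cO$ is open, compactness provides $\delta\in(0,t_1)$ and $m>0$ with the following three properties. First, $d$ is $C^2$ on $\overline U\times[t_1-\delta,t_2]$. Second,
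\begin{equation}
|\nabla d|=1\quad\text{and}\quad\gamma(\partial_td)-\Delta d\leq-m\qquad\text{on }Q\cap\{|d|\leq\delta\}.  \label{margin}
\end{equation}
Third, if $S:=(\overline U\times[t_1-\delta,t_1])\cup(\partial U\times[t_1,t_2])$, then the compact set $S\cap\{d\geq-\delta\}$ lies in $\cO$.

By (\ref{FM}) with $\beta=0$, we can fix $c_1,C_1>0$ such that $f'(q)\geq c_1-C_1q'$ on $\R$. Let $0<\sigma\leq m/C_1$, and write $V=\partial_td(x,t)$. By Lemma \ref{l:cell}(ii), the function $\gamma(V)q'-h_V\in X$ depends continuously on $(x,t)\in Q$. Lemma \ref{l:cell}(iii) and a partition of unity then yield a finite sum
\[
\Psi(z,x,t)=\sum\nolimits_i\chi_i(x,t)\psi_i(z),\qquad\chi_i\in C_c^\infty(\R^{N+1}),\quad\psi_i\in C_c^\infty(\R),
\]
which is independent of $\ep$ and satisfies
\begin{equation}
\big|-\partial_z^2\Psi+f'(q)\Psi+h_V-\gamma(V)q'\big|\leq\tfrac12c_1\sigma\quad\text{on }\R\times Q.  \label{corr}
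\end{equation}
No differentiability with respect to $V$ is needed here. We take
\[
w:=q(z)+\ep\Psi(z,x,t)-\ep\sigma,\qquad z:=d(x,t)/\ep .
\]

Let us first show that, uniformly on $Q$,
\begin{equation}
\D_\ep^\delta w=h_V(z)+o(1).  \label{memlim}
\end{equation}
The function $t\mapsto\Psi(d/\ep,x,t)$ is bounded and has Lipschitz constant $O(1/\ep)$. By (\ref{phi}), the term $\ep\Psi$ contributes $O(\ep)$. To treat $q(z)$, consider on $[0,\infty)$ the finite measures
\[
\nu_\ep:=b_\ep\,\boldsymbol{\delta}+(1-e^{-s})\mu_\ep,\qquad\nu:=b\,\boldsymbol{\delta}+(1-e^{-s})\mu,
\]
where $\boldsymbol{\delta}$ is the unit mass at $s=0$. The Laplace transform of $\nu_\ep$ is $\phi_\ep(\lambda+1)-\phi_\ep(\lambda)$ for $\lambda\geq0$. By (\ref{M1}) and the continuity theorem, $\nu_\ep\to\nu$ weakly, and in particular these measures are tight as $\ep\to0$. Put
\[
J(z,V,s):=\frac{q(z)-q(z-Vs)}{1-e^{-s}},\qquad J(z,V,0):=Vq'(z).
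\]
For $V$ in a bounded set, $J$ is bounded. If $s$ is also restricted to a bounded set, $J$ is Lipschitz in $(V,s)$, uniformly in $z$. By (\ref{hV2}) and the definition of $\D_\ep^\delta$,
\[
h_V(z)=\int_{[0,\infty)}J(z,V,s)\,d\nu(s),\qquad\D_\ep^\delta[q(d/\ep)]=\int_{[0,\delta/\ep]}J(z,V_s,s)\,d\nu_\ep(s),
\]
where $V_s:=(d(x,t)-d(x,t-\ep s))/(\ep s)$ is bounded and $|V_s-V|\leq C\ep s$. By tightness, we may replace $V_s$ by $V$ and $[0,\delta/\ep]$ by $[0,\infty)$ at the cost of an error $o(1)$. Weak convergence is uniform over bounded equicontinuous families of functions, so (\ref{memlim}) follows.

Where $|\nabla d|\neq1$ we have $|z|\geq\delta/\ep$. There $\Psi$ vanishes and $q''$ is exponentially small. Hence
\[
-\ep\Delta w+\ep^{-1}f(w)=-q'\Delta d-\partial_z^2\Psi+f'(q)(\Psi-\sigma)+o(1).
\]
Also $k_\ep(\delta/\ep)\leq2\phi_\ep(\ep/\delta)=O(\ep^a)$. Together with (\ref{corr}) and (\ref{memlim}), this gives
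\begin{align*}
\mathcal{L}_\ep^\delta w&\leq q'(z)\big(\gamma(V)-\Delta d\big)-\sigma f'(q(z))+\tfrac12c_1\sigma+o(1)\\
&\leq q'(z)\big(\gamma(V)-\Delta d+C_1\sigma\big)-\tfrac12c_1\sigma+o(1).
\end{align*}
The first term in the last line is nonpositive where $|d|\leq\delta$, by (\ref{margin}), and it is exponentially small elsewhere. Thus $\mathcal{L}_\ep^\delta w\leq-c_1\sigma/4$ on $Q$.

It remains to compare $w$ and $u_\ep$ on $S$. Where $d<-\delta$, we have $w=-1-\ep\sigma+O(e^{-c/\ep})<-1$. Since $\Psi$ has compact support in $z$, we also have $w\leq1-\ep\sigma$ everywhere, while $u_\ep=1+o(\ep)$ on $S\cap\{d\geq-\delta\}$. So $w<u_\ep$ on $S$, and Lemma \ref{l:restart} gives $w\leq u_\ep$ on $Q$. On each compact subset of $Q\cap\{d>0\}$, this implies
\[
0\leq(1-u_\ep)/\ep\leq\sigma+o(1).
\]
As $\sigma$ can be taken arbitrarily small, (\ref{claim2}) follows.

\medskip
\underline{Step 3}. (The supersolution property) Let $\chi$ be the indicator function of $\cO$, extended to $t=0$ as a lower limit. We claim that $M\chi$ is a supersolution for every $M>0$. Let $\varphi$ be admissible, and let $M\chi-\varphi$ have a local minimum at $P_0=(0,t_0)$, where $t_0>0$. If $P_0\in\cO$, then $\varphi$ has a local maximum at $P_0$, so that $\nabla\varphi(P_0)=0$ and $\partial_t\varphi(P_0)=0$, as required. We may thus assume that $P_0\notin\cO$ and $\varphi(P_0)=0$. Then
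\begin{equation}
\{\varphi>0\}\subset\cO\quad\text{in a neighborhood of }P_0.  \label{incl}
\end{equation}
Suppose that the inequality in Definition \ref{d:visc} fails. We shall deduce that $P_0\in\cO$, which is a contradiction.

\emph{Case (i): $\nabla\varphi(P_0)\neq0$.} After rotating the axes and multiplying $\varphi$ by a positive constant, we have $\nabla\varphi(P_0)=e_N$. Write $x=(x',x_N)$, $V_0=\partial_t\varphi(P_0)$ and $Y_0=-\nabla_{x'}^2\varphi(P_0)$. Our assumption says that $\gamma(V_0)<-\operatorname{tr}Y_0$. Near $P_0$, the set $\{\varphi>0\}$ has the form $\{x_N>\omega(x',t)\}$, with
\[
\omega(x',t)=\tfrac12Y_0x'\cdot x'-V_0(t-t_0)+o(|x'|^2+|t-t_0|).
\]
Choose $V_1>V_0$ and a symmetric matrix $Y_1>Y_0$ such that $\gamma(V_1)<-\operatorname{tr}Y_1$. Let $d_0$ be the signed distance to the paraboloid $\{x_N=\frac12Y_1x'\cdot x'\}$, positive above it, and set
\[
d(x,t):=d_0\big(x+V_1(t-t_0)e_N\big).
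\]
Near $P_0$, the function $d$ is smooth and $|\nabla d|=1$. Moreover, $\partial_td(P_0)=V_1$ and $\Delta d(P_0)=-\operatorname{tr}Y_1$. Thus, for small $r>0$, we have $\gamma(\partial_td)<\Delta d$ on $\overline B_r\times[t_0-r,t_0+r]$. For $t\leq t_0$ and $(x',t)$ near $(0,t_0)$,
\[
\tfrac12Y_1x'\cdot x'-V_1(t-t_0)\geq\omega(x',t)+c\,(|x'|^2+|t-t_0|).
\]
By (\ref{incl}), if $r$ is small, then every point of $\overline B_r\times[t_0-r,t_0]$ with $d\geq0$, other than $P_0$, lies in $\cO$. Since $\cO$ is open, compactness gives $\delta\in(0,r)$ such that
\[
\partial_pQ\cap\{d+\delta\geq0\}\subset\cO,\qquad\text{where }Q=\overline B_r\times[t_0-r,t_0+\delta].
\]
Step 2, applied to $d+\delta$, shows that $P_0\in\cO$.

\emph{Case (ii): $\nabla\varphi(P_0)=0$.} Our assumption is now that $\partial_t\varphi(P_0)=-m<0$. Let $g$ be as in (\ref{adm2}). For small $r>0$, set
\[
t_1:=t_0-2g(r)/m,\qquad t_2:=t_0+g(r)/m .
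\]
On $\overline B_r\times\{t_1\}$ we have $\varphi\geq g(r)-o(g(r))>0$, so this set lies in $\cO$ by (\ref{incl}). Define the $C^2$ function $\rho:[t_1,t_2]\to(0,r]$ by
\[
g(\rho(t))=g(r)-\tfrac14m\,(t-t_1).
\]
The right-hand side is at least $g(r)/4$, so $\rho$ is well defined, also on a slightly larger interval. If $r$ is small, then (\ref{adm1}) gives
\[
\rho'=-\frac{m}{4g'(\rho)}<-G\Big(\frac{N-1}{\rho}\Big),\qquad\text{that is,}\qquad\gamma(\rho')<-\frac{N-1}{\rho}.
\]
Hence $d(x,t):=\rho(t)-\ell_{\rho(t_2)/2}(x)$ satisfies the hypotheses of Step 2 on $Q=\overline B_{2r}\times[t_1,t_2]$. Since $d(P_0)>0$, we again get $P_0\in\cO$.

\medskip
\underline{Step 4}. (Identification of the phases) Fix $T,\delta_0>0$, and let $M>\sup|v|$, the supremum being taken over $\R^N\times[0,T]$. By uniform continuity there is $r\in(0,T)$ such that, if $t\leq r$ and $v(x,t)>2\delta_0$, then $v_0\geq\delta_0$ on $\overline B_{2r}(x)$. In this case, (\ref{data}) and Step 1 give $B_{r/4}(x)\times(0,t_*)\subset\cO$, with $t_*$ independent of $x$. Consequently,
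\[
v(x,t)-2\delta_0\leq M\chi(y,s)\quad\text{whenever }|x-y|<r/4\text{ and }0\leq t,s<\min\{r,t_*\}.
\]
The function $v-2\delta_0$ is a subsolution, and $M\chi$ is a supersolution by Step 3. Proposition \ref{p:IS} yields $v-2\delta_0\leq M\chi$ on $\R^N\times[0,T)$. Since $\delta_0$ and $T$ are arbitrary, $\{v>0\}\cap\{t>0\}\subset\cO$. This is the first assertion.

The functions $-u_\ep$ solve the same problem with the nonlinearity $-f(-\,\cdot\,)$, which satisfies (\ref{f}) with $-\theta$ in place of $\theta$. The corresponding standing wave is $-q(-z)$, so $\gamma$ is the same by Lemma \ref{l:cell}(i). Since $G$ is odd, $-v$ solves (\ref{level}) with datum $-v_0$. The second assertion therefore follows from the first.
\end{proof}

For the Caputo derivative, we obtain the law predicted in \cite{DNV}.

\begin{corollary}
\label{c:caputo}
Assume (\ref{f}). Let $\alpha\in(0,1)$, and let $u_0\in BUC(\R^N)$ with $|u_0|\leq1$. Let $u_\ep$ be any solution of (\ref{tfac}) with initial value $u_0$, in the sense of Definition \ref{d:sol}. Let $v$ solve (\ref{level}) with
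\[
G(y)=\kappa_\alpha^{-1/\alpha}|y|^{\frac1\alpha-1}y,\qquad v_0=u_0-\theta,
\]
where $\kappa_\alpha$ is given by (\ref{kappa}). Then $u_\ep\to\pm1$ locally uniformly in $\{\pm v>0\}\cap\{t>0\}$.
\end{corollary}

\begin{proof}
Here $\phi_\ep(\lambda)=\lambda^\alpha$ and $\gamma(V)=\kappa_\alpha|V|^{\alpha-1}V$. Solutions exist by Proposition \ref{p:exist}, and Theorem \ref{t:main} applies to them.
\end{proof}

\begin{remark}
A sphere of initial radius $\rho_0$ thus shrinks according to
\[
\rho(t)^{1+1/\alpha}=\rho_0^{1+1/\alpha}-\Big(1+\frac1\alpha\Big)\Big(\frac{N-1}{\kappa_\alpha}\Big)^{1/\alpha}t .
\]
In the frequently used normalization $\partial_t^\alpha u=\Delta u-\ep^{-2}f(u)$, the same motion takes place on the short time scale $\ep^{1/\alpha-1}$.
\end{remark}

Our last result concerns a single equation, observed at large scales.

\begin{corollary}
\label{c:universal}
Assume (\ref{f}). Let $\D$ be the operator in (\ref{model}) with $\ep=1$ and a nonzero memory law with symbol $\Phi$. Suppose that $\Phi$ satisfies (\ref{M2}) and that, for some $\alpha\in(0,1]$,
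\[
\Phi(\lambda\rho)/\Phi(\rho)\to\lambda^\alpha\quad\text{as }\rho\to0^+,\text{ for every }\lambda>0.
\]
Let $u_0$ be as in Corollary \ref{c:caputo}, and let $U_\ep$ be a solution of $\D U-\Delta U+f(U)=0$ with $U_\ep(x,t)=u_0(\ep x)$ for $t\leq0$. Define $T_\ep$ by $\Phi(1/T_\ep)=\ep$. Then the conclusion of Corollary \ref{c:caputo} holds for $u_\ep(x,t):=U_\ep(x/\ep,T_\ep t/\ep)$, with $\kappa_1=1$ if $\alpha=1$.
\end{corollary}

\begin{proof}
The function $u_\ep$ solves \textbf{P}$_\ep$ for the memory law with symbol
\[
\phi_\ep(\lambda)=\Phi(\lambda/T_\ep)/\Phi(1/T_\ep).
\]
These symbols satisfy (\ref{M2}) with the same constants as $\Phi$. Since $T_\ep\to\infty$, they converge to $\lambda^\alpha$, and we can apply Theorem \ref{t:main}.
\end{proof}

For example, in a finite positive combination of derivatives of orders in $(0,1]$, the lowest order determines the motion. The tempered kernel $e^{-s}s^{-\beta}/\Gamma(1-\beta)$, $0<\beta<1$, has $\Phi(\lambda)=\lambda(1+\lambda)^{\beta-1}$ and leads to the ordinary mean curvature flow.

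\begin{remark}
As in the case $\alpha=1$ \cite{ESS}, Theorem \ref{t:main} says nothing inside the set $\{v=0\}$, which may develop an interior. When this set has measure zero, $u_\ep\to\operatorname{sign}v$ almost everywhere. Periodic solutions are covered by the theorem, but contact with the boundary of a domain is not. In particular, we do not know which contact angle law results from a dynamic boundary condition with its own memory kernel, such as the one in \cite{GS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} G. Akagi and Y. Nakajima, \emph{Time-fractional gradient flows for nonconvex energies in Hilbert spaces}, arXiv:2501.08059.

\bibitem{ACV} M. Allen, L. Caffarelli and A. Vasseur, \emph{A parabolic problem with a fractional time derivative}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 603--630.

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. \textbf{31} (1993), 439--469.

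\bibitem{BS} G. Barles and P. E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Ration. Mech. Anal. \textbf{141} (1998), 237--296.

\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{Ch} X. Chen, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations \textbf{96} (1992), 116--141.

\bibitem{CFL} D. Cusseddu, R. Folino and L. F. L\'opez R\'{\i}os, \emph{Slow motion for the time-fractional Allen-Cahn equation with linear and nonlinear diffusion}, arXiv:2610.04208.

\bibitem{Da} C. M. Dafermos, \emph{Asymptotic stability in viscoelasticity}, Arch. Ration. Mech. Anal. \textbf{37} (1970), 297--308.

\bibitem{dMS} P. de Mottoni and M. Schatzman, \emph{Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1533--1589.

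\bibitem{DNV} S. Dipierro, M. Novaga and E. Valdinoci, \emph{Time-fractional Allen-Cahn equations versus powers of the mean curvature}, Phys. D \textbf{463} (2024), 134172.

\bibitem{DYZ} Q. Du, J. Yang and Z. Zhou, \emph{Time-fractional Allen-Cahn equations: analysis and numerical methods}, J. Sci. Comput. \textbf{85} (2020), Paper No. 42.

\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. \textbf{45} (1992), 1097--1123.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

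\bibitem{Fr} M. Fritz, \emph{A semiconvex counterexample to energy monotonicity for time-fractional gradient flows}, arXiv:2608.01188.

\bibitem{FKW} M. Fritz, U. Khristenko and B. Wohlmuth, \emph{Equivalence between a time-fractional and an integer-order gradient flow: the memory effect reflected in the energy}, arXiv:2106.10985.

\bibitem{GS} C. G. Gal and J. L. Shomberg, \emph{Coleman-Gurtin type equations with dynamic boundary conditions}, Phys. D \textbf{292--293} (2015), 29--45.

\bibitem{Gi} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{Il} T. Ilmanen, \emph{Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. \textbf{38} (1993), 417--461.

\bibitem{IS} H. Ishii and P. E. Souganidis, \emph{Generalized motion of noncompact hypersurfaces with velocity having arbitrary growth on the curvature tensor}, Tohoku Math. J. \textbf{47} (1995), 227--250.

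\bibitem{Sc} F. Schulze, \emph{Evolution of convex hypersurfaces by powers of the mean curvature}, Math. Z. \textbf{251} (2005), 721--733.

\bibitem{TWY} T. Tang, B. Wang and J. Yang, \emph{Asymptotic analysis on the sharp interface limit of the time-fractional Cahn-Hilliard equation}, SIAM J. Appl. Math. \textbf{82} (2022), 773--792.

\bibitem{TYZ} T. Tang, H. Yu and T. Zhou, \emph{On energy dissipation theory and numerical stability for time-fractional phase-field equations}, SIAM J. Sci. Comput. \textbf{41} (2019), A3757--A3778.

\bibitem{TY} E. Topp and M. Yangari, \emph{Existence and uniqueness for parabolic problems with Caputo time derivative}, J. Differential Equations \textbf{262} (2017), 6018--6046.

\end{thebibliography}

\end{document}
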